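\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Critical decay and critical density for phase retrieval]{Critical decay and critical density for phase retrieval from uniformly discrete sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

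\begin{abstract}
We prove that every nonzero window $w$ with Gaussian decay in time and frequency admits a uniformly discrete set $\cS\subset\R^{2d}$ on which $|V_wf|$ determines each $f\in L^2(\R^d)$ up to a constant phase. The decay condition is sharp: for every slower rate there is a window which does phase retrieval from $\R^{2d}$, but from no uniformly discrete set. For Gaussians multiplied by polynomials, one set of separation $\sqrt d/8$ serves all windows, and this is optimal up to a factor $12$. For the Gaussian in dimension one, a randomly perturbed lattice almost surely does phase retrieval if its density is above $4$, and almost surely fails if its density is below $4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The phase retrieval problem for the short-time Fourier transform (STFT) asks whether a function is determined, up to a unimodular constant, by the modulus of its STFT. In applications such as ptychography the modulus is recorded at a limited resolution, so one would like to use only samples which keep a fixed distance from each other.

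Lattices never suffice, whatever their density \cite{AW,GL22}. Square-root lattices suffice for a large class of windows \cite{GL25}, but they have infinite density. For the Gaussian in dimension one, Grohs, Liehr and Rathmair \cite{GLR} found uniqueness sets of every density above $12$. These are unions of three perturbed lattices and are not uniformly discrete. If four suitable windows are used at once, lattices of density $2$ suffice \cite{SZ}; see also \cite{GLRmulti}.

The first uniformly discrete sets for a single window were constructed by de Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT}. They treat the windows $e^{-\pi|t|^2}h(t)$ on $\R^d$, with $h$ a polynomial, and reach the separation $10^{-7}\sqrt d$. They remark that one set can be made to serve all such windows, and they ask whether the class of windows can be enlarged substantially. In this paper we find the exact rate of decay of the window which guarantees the existence of such a set. We also determine the best separation in their theorem up to a factor $12$, and the critical density of randomly perturbed lattices for the Gaussian on $\R$.

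\subsection{}
For $z=(x,\omega)\in\R^{2d}$ let $T_zf(t)=e^{2\pi i\omega\cdot t}f(t-x)$. The STFT of $f\in L^2(\R^d)$ with window $w\in L^2(\R^d)$ is $V_wf(z)=\langle f,T_zw\rangle$. Put $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$ and $[z,z']=\omega\cdot x'-x\cdot\omega'$. We will use the standard identities \cite{Gro}
\begin{gather}
T_zT_{z'}=e^{2\pi i[z,z']}T_{z'}T_z,\qquad |\langle T_z\varphi,T_{z'}\varphi\rangle|=e^{-\pi|z-z'|^2/2},\label{eq:shifts}\\
\int_{\R^{2d}}|V_wf(z)|^2e^{2\pi i[z,\zeta]}\,dz=V_ff(\zeta)\overline{V_ww(\zeta)}.\label{eq:ambiguity}
\end{gather}
We call $\cS\subseteq\R^{2d}$ a \emph{phase-retrieval set for $w$} if, for $f,g\in L^2(\R^d)$, the equality $|V_wf|=|V_wg|$ on $\cS$ forces $f=\theta g$ with $|\theta|=1$. Since $V_ff$ determines $f$ up to such a factor, \eqref{eq:ambiguity} shows that $\R^{2d}$ is a phase-retrieval set whenever $V_ww\ne0$ almost everywhere.

A set is \emph{$\delta$-separated} if its points have mutual distances at least $\delta$, and \emph{uniformly discrete} if it is $\delta$-separated for some $\delta>0$. We write $B_R=B(0,R)$, and
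\[
D^-(\Lambda)=\liminf_{R\to\infty}\,\inf_z\frac{\#(\Lambda\cap B(z,R))}{|B_R|}
\]
for the lower Beurling density. Let $\Lambda$ be $\delta$-separated and fix any $0<r<\delta/2$. A \emph{random perturbation} of $\Lambda$ is a set $\cS=\{s_\lambda:\lambda\in\Lambda\}$, where the $s_\lambda$ are independent and uniformly distributed in $B(\lambda,r)$. Such a set is $(\delta-2r)$-separated.

\subsection{}
For $0<\kappa\le1$, let $\W_\kappa$ consist of the nonzero $w\in L^2(\R^d)$ such that
\[
\sup_z|V_\varphi w(z)|\,e^{\kappa'\pi|z|^2/2}<\infty\qquad\text{for every }\kappa'<\kappa.
\]
The windows of \cite{DGLT} belong to $\W_1$. We say that $w\neq0$ has \emph{Gaussian decay} if $|w(t)|+|\hat w(t)|\le Ce^{-c\pi|t|^2}$ for some $c>0$. In this case $|V_\varphi w(x,\omega)|\le C'e^{-\frac{c\pi}{1+c}\max(|x|^2,|\omega|^2)}$, so $w\in\W_{c/(1+c)}$.

\begin{theorem}[Windows of Gaussian decay]\label{thm:positive}
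Let $d\ge1$, $0<\kappa\le1$ and $a=\kappa/(2-\kappa)$. Let $\Lambda\subset\R^{2d}$ be uniformly discrete with
\begin{equation}\label{eq:density}
D^-(\Lambda)>6(d+1)(5/a^2)^d.
\end{equation}
Then, almost surely, a random perturbation of $\Lambda$ is a phase-retrieval set for all $w\in\W_\kappa$ simultaneously. In particular, these windows have a common phase-retrieval set which is $\frac a8\sqrt d$-separated. On the other hand, no $\sqrt{2d}$-separated set is a phase-retrieval set for $\varphi$.
\end{theorem}

For the windows of \cite{DGLT} we have $a=1$. Thus their constant $10^{-7}$ can be replaced by $1/8$, but not by $\sqrt2$.

\subsection{}
One might now expect a uniformly discrete phase-retrieval set for every window with $V_ww\neq0$ almost everywhere, or at least for every such Schwartz window. This is false, and it fails as soon as the decay is slower than Gaussian.

\begin{theorem}[Critical decay]\label{thm:negative}
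Let $d\geq1$, and let $\alpha:[0,\infty)\to(0,\infty)$ be nonincreasing with limit $0$. There is a Schwartz function $w$ on $\R^d$ with
\[
|w(t)|+|\hat w(t)|\le Ce^{-\alpha(|t|)|t|^2}\qquad\text{and}\qquad V_ww\ne0\ \text{almost everywhere},
\]
which has no uniformly discrete phase-retrieval set. Moreover, for each $\delta>0$ there is a window of Gaussian decay which has no $\delta$-separated phase-retrieval set.
\end{theorem}

The last statement shows that the separation in Theorem~\ref{thm:positive} has to tend to zero with $\kappa$.

\subsection{}
In $\C^N$, phase retrieval is possible from $4N-4$ generic measurements \cite{CEHV}; see also \cite{BCE}. The time-frequency plane carries one complex degree of freedom per unit area, which suggests that the critical density is $4$. For randomly perturbed lattices this is correct.

\begin{theorem}[Critical density]\label{thm:four}
Let $d=1$, and let $\cS$ be a random perturbation of a lattice $\Lambda\subset\R^2$ of density $\rho$.
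\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\rho>4$, then almost surely $\cS$ is a phase-retrieval set for $\varphi$.
\item If $\rho<4$, then almost surely $\cS$ is not a phase-retrieval set for $\varphi$.
\end{enumerate}
\end{theorem}

This lowers the density $12$ of \cite{GLR} to $4$, now with uniformly discrete sets. The hexagonal lattice gives every separation below $12^{-1/4}=0.537\ldots$

We do not decide the case $\rho=4$, nor whether a specially designed set can do better than a random one. A uniformly discrete set of upper Beurling density below $2$ always fails. Indeed, it splits into two sets of upper density below $1$. By the interpolation theorem of Seip and Wallst\'en \cite{SW}, there are then linearly independent $u,v$ with $V_\varphi u\cdot V_\varphi v=0$ on the set, and $u+v$ and $u-v$ give the same measurements. So the infimum of the upper densities of uniformly discrete phase-retrieval sets for $\varphi$ lies in $[2,4]$.

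\subsection{}
The proof of Theorem~\ref{thm:positive} follows the scheme of \cite{DGLT}: one truncates Hermite expansions and combines a Remez inequality with Warren's bound on sign patterns. In Section~\ref{sec:counting} we sharpen the counting step, so that asymptotically one sample per real parameter is enough. In Section~\ref{sec:tails} we prove tail bounds for $\W_\kappa$, and we bound differences of spectrograms from below by Carleman's formula. Section~\ref{sec:positive} combines these estimates, with the window treated as one of the unknowns. Section~\ref{sec:negative} proves Theorem~\ref{thm:negative} using a lacunary sum of Gaussians. Sections~\ref{sec:above} and~\ref{sec:below} prove the two halves of Theorem~\ref{thm:four}, by a rescaling argument for the Wronskian and by a fixed point argument.

\section{Counting inequality for random points}\label{sec:counting}

In this section we show that, in an algebraic family of sets with $n$ parameters, no small set contains many more than $n$ random points. The proof is the Vapnik--Chervonenkis symmetrization with a long auxiliary sample, as in \cite{KPW}. The use of Warren's theorem in this problem comes from \cite{DGLT}.

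\begin{proposition}[Counting inequality]\label{prop:counting}
For all $D\in\N$ and $\eps>0$ there is $\eta>0$ with the following property. Let $X_1,\dots,X_M$ be independent random points of $\R^m$ with laws $\mu_1,\dots,\mu_M$. Let $Q_1,Q_2:\R^n\times\R^m\to\R$ be continuous, and polynomials of degree at most $D$ in the first variable. Put
\[
E_p=\{z\in\R^m:Q_1(p,z)<0\text{ or }Q_2(p,z)<0\}.
\]
Then, with probability at least $1-e^{-M}$, every $p\in\R^n$ satisfies
\begin{equation}\label{eq:counting}
\#\{i:X_i\in E_p\text{ and }\mu_i(E_p)\le\eta\}<n+\eps M.
\end{equation}
\end{proposition}

\begin{proof}
Let $k=\lceil n+\eps M\rceil$; we may assume $k\le M$. Let $\eta=1/K$ for an integer $K\ge2$. Fix a set $I$ of $k$ indices. Let $\mathcal B_I$ be the event that some $p$ satisfies $X_i\in E_p$ and $\mu_i(E_p)\le\eta$ for all $i\in I$. This is an open condition on the points.

Take independent points $X_{i,j}$ of law $\mu_i$, for $i\in I$ and $1\le j\le K$. Call the sets $\{(i,j):X_{i,j}\in E_p\}$, $p\in\R^n$, \emph{patterns}. By \cite[Theorem 3]{Warren}, any $N\ge n$ real polynomials of degree at most $D$ in $n$ variables realize at most $(4eDN/n)^n$ sign vectors in $\{-1,1\}^N$. Choose one $p$ for each pattern, and add a small positive constant to $Q_1$ and $Q_2$ to remove zero values. We see that there are at most $(8eDkK/n)^n$ patterns.

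The graph of a given map $j:I\to\{1,\dots,K\}$ is a pattern with probability at least
\[
\mathbb P(\mathcal B_I)(1-1/K)^{k(K-1)}\ge e^{-k}\,\mathbb P(\mathcal B_I).
\]
To see this, condition on the points $X_{i,j(i)}$, choose $p$ as in the definition of $\mathcal B_I$, and require all other points to miss $E_p$. Summing over the $K^k$ maps and using $(k/n)^n\le e^k$, we get
\[
\mathbb P(\mathcal B_I)\le(e/K)^k(8eDkK/n)^n\le(8e^3DK^{-\eps})^M.
\]
There are at most $2^M$ sets $I$, so it suffices to take $K^\eps\ge16e^4D$.
\end{proof}

The next lemma will be used to verify the condition $\mu_i(E_p)\le\eta$.

\begin{lemma}[Local sublevel sets]\label{lem:local}
Let $H$ be entire on $\C^m$ and real on $\R^m$, with $|H(z)|\le Ce^{C|z|^2}$. Put $J(z)=\max_{|\nu|\le2}|\partial^\nu H(z)|$ and fix $b,c,\ell>0$. Then, as $R\to\infty$,
\[
\big|\{z\in B(z_0,\ell):|H(z)|\le e^{-cR^2}J(z_0)\}\big|\to0,
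\]
uniformly over all $z_0\in\R^m$ with $|z_0|\le 2R$ and $J(z_0)\ge e^{-bR^2}$.
\end{lemma}

\begin{proof}
Denote the set by $E$ and the real ball $B(z_0,\ell)$ by $B$. Let $p$ be the Taylor polynomial of $H$ at $z_0$ of degree $n$. Cauchy's estimates on complex discs of radius $R$ give $|H-p|\le e^{C'R^2}(\ell/R)^n$ on $B$. For $n=\lceil C''R^2/\log R\rceil$ with $C''$ large, this is at most $e^{-(b+c)R^2}$. Hence $|p|\le2e^{-cR^2}J(z_0)$ on $E$. Markov's inequality for derivatives and the Remez inequality of Brudnyi and Ganzburg \cite{BG} yield
\[
J(z_0)\le C_\ell\, n^4\sup_B|p|\le C_\ell\, n^4\big(4m|B|/|E|\big)^n\sup_E|p|.
\]
It follows that $|E|=O(e^{-cR^2/n})$, which tends to zero.
\end{proof}

\section{Tail bounds and lower bounds for spectrograms}\label{sec:tails}

Let $h_{\mathbf n}$, $\mathbf n\in\N^d$, be the Hermite functions. Let $P_N$ be the orthogonal projection onto the span of those with $|\mathbf n|\le N$. As before, $a=\kappa/(2-\kappa)$.

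\begin{lemma}[Growth and truncation]\label{lem:tails}
There is $\beta_*>2\pi/a$, depending only on $\kappa$, such that the following holds for all $w\in\W_\kappa$ and $f\in L^2(\R^d)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $|V_wf|^2$ has an entire extension to $\C^{2d}$, which is $O(e^{\beta|\Im z|^2})$ for every $\beta>2\pi/a$.
\item If $N=\lceil5\pi R^2/a^2\rceil$, then $\sup_{B_R}|V_wf-V_{P_Nw}P_Nf|=O(e^{-\beta_*R^2})$ as $R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Bargmann transform maps the Hermite functions to normalized monomials. Therefore, for $u\in L^2(\R^d)$ and $t>0$,
\[
\sum_{\mathbf n}t^{|\mathbf n|}|\langle u,h_{\mathbf n}\rangle|^2=t^{-d}\int_{\R^{2d}}|V_\varphi u(\zeta)|^2e^{\pi(1-1/t)|\zeta|^2}\,d\zeta.
\]
For $u=T_zw$ and $0<\kappa'<\kappa$ we have $|V_\varphi u(\zeta)|^2\le Ce^{-\kappa'\pi|\zeta-z|^2}$. Evaluating the Gaussian integral, we obtain
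\begin{equation}\label{eq:generating}
\sum_{\mathbf n}t^{|\mathbf n|}|\langle T_zw,h_{\mathbf n}\rangle|^2\le C\exp\Big(\frac{\kappa'b}{\kappa'-b}\,\pi|z|^2\Big)\qquad\text{if }b:=1-\frac1t<\kappa',
\end{equation}
with $C$ independent of $z$.

(i) Let $1<t<1/(1-\kappa')$. We use \eqref{eq:generating} for $(t,0)$ and for $(1/t,z)$. The Cauchy--Schwarz inequality gives
\[
|V_ww(z)|^2\le C\exp\Big(-\frac{\kappa'(t-1)}{\kappa'+t-1}\,\pi|z|^2\Big).
\]
The fraction tends to $\kappa'/(2-\kappa')$ as $t\to1/(1-\kappa')$. Thus $|V_ww(z)|\le Ce^{-a'\pi|z|^2/2}$ for every $a'<a$. Since $V_ff$ is bounded, Fourier inversion in \eqref{eq:ambiguity} gives an entire extension which is $O(e^{2\pi|\Im z|^2/a'})$.

(ii) Take $b=4\kappa/5$ in \eqref{eq:generating}, that is, $t=(5+5a)/(5-3a)$. For every $\eps>0$ and $|z|\le R$ we get
\[
\|(I-P_N)T_zw\|^2\le C_\eps\exp\Big(-\pi R^2\Big(\frac5{a^2}\log\frac{5+5a}{5-3a}-4\kappa-\eps\Big)\Big).
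\]
We have $\log\frac{5+5a}{5-3a}>\frac45(a+a^2)$ for $0<a\le1$. Indeed, the difference vanishes at $0$ and equals $\log5-\frac85>0$ at $1$. Its derivative is convex, positive at $0$ and negative at $1$, so the difference first increases and then decreases. Hence the inner bracket exceeds $4/a$ for small $\eps$, and $\|(I-P_N)T_zw\|\le Ce^{-\beta_*R^2}$ with $\beta_*>2\pi/a$. It remains to note that
\[
V_wf(z)-V_{P_Nw}P_Nf(z)=\langle f,(I-P_N)T_zw\rangle+\langle P_Nf,T_z(I-P_N)w\rangle.\qedhere
\]
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
Let $H\not\equiv0$ be entire on $\C^{2d}$ with $|H(z)|\le Ce^{\beta|\Im z|^2}$, and let $\beta'>\beta>0$. There are infinitely many integers $R$ for which
\[
\big|\{z\in B_R:|H(z)|\ge e^{-\beta'R^2}\}\big|\ge\frac{|B_R|}{d+1}.
\]
\end{lemma}

\begin{proof}
We may take $C=1$, so that $-\log|H|\ge0$ on $\R^{2d}$. Fix a real point $z_0$ with $H(z_0)\ne0$. For a real unit vector $\mathbf e$, the function
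\[
k(u)=H(z_0+\sqrt u\,\mathbf e)\,H(z_0-\sqrt u\,\mathbf e)
\]
is entire and satisfies $|k(u)|\le e^{2\beta|u|}$. On a small disc $|u|\le u_0$ it is bounded away from zero, uniformly in $\mathbf e$. We apply Carleman's formula in the upper half-plane \cite[Chapter V]{Levin}. The zeros contribute a nonnegative term, and the term from the outer semicircle is bounded above. Hence
\[
\int_{u_0}^X(u^{-2}-X^{-2})\log|k(u)k(-u)|\,du\ge-O(1),
\]
uniformly in $X$ and $\mathbf e$. Let $m(u)\geq0$ be the mean of $-\log|H|$ over the real sphere of radius $\sqrt u$ about $z_0$. Using $\log|k(-u)|\le2\beta u$ and averaging over $\mathbf e$, we find
\[
\int_{u_0}^X(u^{-2}-X^{-2})\,m(u)\,du\le\beta\log X+O(1).
\]
Applied with $X\log X$ in place of $X$, this gives $\int_{u_0}^Xm(u)u^{-2}\,du\le(\beta+o(1))\log X$.

The mean of $-\log|H|$ over $B(z_0,\sqrt u)$ is $\bar m(u)=d\int_0^1m(tu)t^{d-1}\,dt$. Since $m$ is bounded on $[0,u_0]$,
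\[
\int_1^X\frac{\bar m(u)}{u^2}\,du=d\int_0^1t^d\int_t^{tX}\frac{m(u)}{u^2}\,du\,dt\le\Big(\frac{d\beta}{d+1}+o(1)\Big)\log X.
\]
Thus $\liminf_{u\to\infty}\bar m(u)/u\le d\beta/(d+1)$. Now pass to the largest ball $B_R$ of integer radius inside $B(z_0,\sqrt u)$. Along a sequence of integers $R$, the mean of $-\log|H|$ over $B_R$ is at most $(\frac{d\beta}{d+1}+o(1))R^2$. Markov's inequality finishes the proof.
\end{proof}

\section{Proof of the theorem on windows of Gaussian decay}\label{sec:positive}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Choose $\rho$ strictly between the two sides of \eqref{eq:density}, and $\ell$ such that every ball of radius $\ell$ contains at least $\rho|B_\ell|$ points of $\Lambda$. Fix $2\pi/a<\beta_1<\beta_2<\beta_*$.

For an integer $R$, let $N=\lceil5\pi(R+\ell+r)^2/a^2\rceil$. For a triple $p=(u,v,\psi)$ of elements of the range of $P_N$, put
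\[
E_p=\Big\{z:\big(|V_\psi u(z)|^2-|V_\psi v(z)|^2\big)^2<e^{-2\beta_2R^2}\Big\}.
\]
This family is defined by a polynomial of degree $8$ in
\[
n=6\binom{N+d}d=\big(6(5/a^2)^d+o(1)\big)|B_R|
\]
real parameters; here we used $|B_R|=(\pi R^2)^d/d!$. We apply Proposition~\ref{prop:counting} to the points $s_\lambda$ with $\lambda\in B_{R+\ell}$. Their number $M$ is comparable to $|B_R|$, so we can fix $\eps>0$ such that $n+\eps M<\rho|B_R|/(d+1)$ for large $R$. By the Borel--Cantelli lemma, almost surely \eqref{eq:counting} holds for all large $R$. We fix such a realization $\cS$.

Let $w\in\W_\kappa$, and suppose that $H=|V_wf|^2-|V_wg|^2$ vanishes on $\cS$ but not identically. By Lemmas~\ref{lem:tails}(i) and~\ref{lem:lower}, there are arbitrarily large integers $R$ for which $\mathcal G=\{z\in B_R:|H(z)|\ge e^{-\beta_1R^2}\}$ has measure at least $|B_R|/(d+1)$. Let $\Lambda'$ be the set of $\lambda\in\Lambda$ at distance less than $\ell$ from $\mathcal G$. Then
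\[
\#\Lambda'\ge\frac1{|B_\ell|}\int_{\mathcal G}\#(\Lambda\cap B(z,\ell))\,dz\ge\frac{\rho|B_R|}{d+1}.
\]
Take $p=(P_Nf,P_Ng,P_Nw)$. By Lemma~\ref{lem:tails}(ii), for large $R$ we have, inside $B_{R+\ell+r}$,
\[
\{H=0\}\subseteq E_p\subseteq\{|H|\le2e^{-\beta_2R^2}\}.
\]
The first inclusion gives $s_\lambda\in E_p$ for all $\lambda\in\Lambda'$. The second, together with Lemma~\ref{lem:local} for a ball $B(z_0,\ell+r)\supseteq B(\lambda,r)$ with $z_0\in\mathcal G$, gives $|E_p\cap B(\lambda,r)|\le\eta|B_r|$ for all $\lambda\in\Lambda'$. This contradicts \eqref{eq:counting}. Hence $|V_wf|=|V_wg|$ everywhere. By Lemma~\ref{lem:tails}(i), $|V_ww|^2$ is real analytic, so it is nonzero almost everywhere. It follows that $f=\theta g$ with $|\theta|=1$.

We turn to the separation. Let $\delta=a\sqrt d/8$. For $d\le4$ the lattice $\delta\Z^{2d}$ satisfies \eqref{eq:density}, because $(64/(5d))^d>6(d+1)$. For $d\ge5$ take a maximal $\delta$-separated set. The $\delta$-balls about its points cover $\R^{2d}$, so its lower density is at least $1/|B_\delta|$. Thus \eqref{eq:density} follows from
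\[
d!\,\Big(\frac{64}{5\pi d}\Big)^d>6(d+1).
\]
For $d=5$ the left side exceeds $43$. When $d$ increases by one, the left side gains a factor of at least $64/(5\pi e)>1.4$, and the right side a factor of at most $7/6$. All these inequalities are strict. We may therefore enlarge $\delta$ slightly and then take $r$ small, which gives an $\frac a8\sqrt d$-separated set $\cS$.

Finally, let $\cS$ be any $\delta$-separated set with $\delta=\sqrt{2d}$. We may assume that it has at least two points. By comparison of volumes, a ball of radius $t\ge\delta$ contains at most $(1+2t/\delta)^{2d}\le9^de^{(t^2-\delta^2)/3}$ points of $\cS$. So, for $s\in\cS$,
\[
\sum_{s'\ne s}e^{-\pi|s-s'|^2/2}\le\int_\delta^\infty9^de^{(t^2-\delta^2)/3}\,\pi te^{-\pi t^2/2}\,dt=\frac{3\pi}{3\pi-2}\,(9e^{-\pi})^d<1.
\]
By Schur's test, the Gram matrix of $(T_s\varphi)_{s\in\cS}$ is invertible. Hence every sequence in $\ell^2(\cS)$ is of the form $V_\varphi f|_{\cS}$. The sequences $(1,1,0,\dots)$ and $(1,-1,0,\dots)$ show that phase retrieval fails.
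\end{proof}

\section{Windows without uniformly discrete phase-retrieval sets}\label{sec:negative}

In this section we prove Theorem~\ref{thm:negative}. We first construct the window $w$. Given $\cS$, we then find linearly independent $u,v$ with $V_wu\cdot V_wv=0$ on $\cS$; in the language of \cite{BCE}, the complement property fails. The functions $u$ and $v$ are corrected in turn, each at the points where the transform of the other is not yet small. The window contains blocks of Gaussians which make these corrections possible. The following lemma lets a block distinguish nearby points of $\cS$.

\begin{lemma}[Decorrelation]\label{lem:decorrelation}
Let $\delta>0$. For all large $M$ there are $\zeta_{M+1},\dots,\zeta_{2M}\in B_M\subset\R^{2d}$ such that, for every $\delta$-separated set $\cS$ and every $s\in\cS$,
\begin{equation}\label{eq:decorrelation}
\sum_{s'\in\cS\setminus\{s\}}e^{-\pi|s-s'|^2/2}\,\sup_{\theta\in\R}\Big|\frac1M\sum_{m=M+1}^{2M}e^{2\pi i(m\theta+[s-s',\zeta_m])}\Big|\le\frac14.
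\end{equation}
\end{lemma}

\begin{proof}
For some $\ell=\ell(d,\delta)$, the terms with $|s-s'|>\ell$ contribute at most $1/8$. The number of other terms is bounded in terms of $d$ and $\delta$. It therefore suffices, for a given $\eta>0$, to make the inner average at most $3\eta$ in modulus for all $\theta\in[0,1]$ and all $y=s-s'$ with $\delta\le|y|\le\ell$.

Choose the $\zeta_m$ independently and uniformly from a fixed cube, so large that $|\mathbb E\,e^{2\pi i[y,\zeta_m]}|\le\eta$ for $|y|\ge\delta$. By Hoeffding's inequality, for fixed $(\theta,y)$ the modulus of the average exceeds $2\eta$ with probability $O(e^{-cM})$. The average has Lipschitz constant $O(M)$ in $\theta$ and $O(1)$ in $y$. A union bound over a net of $O(M)$ pairs $(\theta,y)$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
\emph{The window.} We use a nondecreasing sequence of positive integers $M_k\le M_0+k$, $k\geq0$, and points $\zeta_{k,m}\in B_{M_k}$ for $M_k<m\le2M_k$. Put $L_k=100M_k$.

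For the first assertion, let $M_k\to\infty$ so slowly that $2L_k^{18}\alpha(k)\le1$ for large $k$. By Lemma~\ref{lem:decorrelation} we can choose the points so that, for each $\delta>0$, the family $(\zeta_{k,m})_m$ satisfies \eqref{eq:decorrelation} for all large $k$. For the second assertion, let $M_k=M$ and $\zeta_{k,m}=\zeta_m$ be given by the lemma for the prescribed $\delta$.

Set $r_0=1$, $r_{k+1}=L_k^3r_k$ and $\eps_k=\exp(-r_{k-2}^2)$. Fix a unit vector $\mathbf e\in\R^{2d}$. For $k\ge2$ and $i=0,1,2$, define
\[
\Gamma_{k,i}=\{mL_k^ir_k\mathbf e+\zeta_{k,m}:M_k<m\le2M_k\},\qquad\Gamma_k=\bigcup_{i=0}^2\Gamma_{k,i},\qquad\Gamma_k^0=\Gamma_k\cup\{0\}.
\]
Note that $|\gamma|\le0.03\,r_{k+1}$ for $\gamma\in\Gamma_k$. The window is
\[
w=\sum_{k\ge2}\eps_k\sum_{\gamma\in\Gamma_k}T_\gamma\varphi.
\]
We have $r_{k+1}\ge10^6r_k$ and $L_k=O(k)$. Hence any fixed product of powers of $r_{k+1}$ and $M_{k+1}$ is $o(\eps_k^{-1/2})$. In particular the series converges in the Schwartz space, and for large $k$,
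\begin{equation}\label{eq:scales}
\sum_{j\ge k}\eps_j\,\#\Gamma_j\le\eps_k^{1/2},\qquad\eps_{k+1}\le\eps_k^{10},\qquad e^{-(r_k/100)^2}\le\eps_{k+1}^{10}.
\end{equation}
A point $\gamma\in\Gamma_k$ has distance at least $r_k/2$ from the other points of $\Gamma_2\cup\dots\cup\Gamma_k$. So $\langle w,T_\gamma\varphi\rangle=(1+o(1))\eps_k$, and $w\ne0$.

Let $r_k\le|t|<r_{k+1}$. Splitting the series at $k$ gives
\[
|w(t)|+|\hat w(t)|\le Ce^{-\pi|t|^2/4}+C\eps_k^{1/2}\le C'\exp\big(-\tfrac12L_k^{-18}|t|^2\big).
\]
Since $\alpha(|t|)\le\alpha(k)$, this is the required decay in both cases. It also shows that $w$ and $\hat w$, and therefore $V_ww$, decay at least exponentially. By \eqref{eq:ambiguity} with $f=w$, the function $|V_ww|^2$ is real analytic, and so it is nonzero almost everywhere.

\smallskip
\emph{The induction.} Let $\cS$ be $\delta$-separated, and let $k\geq k_0$, where $k_0$ is large depending on $w$ and $\delta$. By a \emph{packet} we mean a finite sum $f=\sum_yc_yT_y\varphi$ with $\sum|c_y|\le2$; the points $y$ are its \emph{centers}. By \eqref{eq:shifts} and \eqref{eq:scales}, every packet satisfies
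\begin{equation}\label{eq:localization}
\begin{gathered}
|V_wf(s)|>\eps_{k+1}^2\quad\Longrightarrow\quad|s-y+\gamma|\le r_k/100\\
\text{for some center $y$ and some }\gamma\in\Gamma_2\cup\dots\cup\Gamma_{k+1}.
\end{gathered}
\end{equation}
We construct packets $f_k$, $k\ge k_0-2$, such that the following holds for all $k\ge k_0$.
\begin{enumerate}
\item[(A$_k$)] All centers of $f_{k-2}$ and $f_{k-1}$ lie within $r_k/10$ of $-\Gamma_k^0$.
\item[(B$_k$)] Every $s\in\cS$ satisfies $|V_wf_{k-1}(s)|\le\eps_{k+1}^2$ or $|V_wf_{k-2}(s)|\le\eps_k^2$.
\end{enumerate}
For $k=k_0$ take $f_{k-2}=\varphi$ and $f_{k-1}=T_y\varphi$ with $y=r_k\mathbf e/10$. Then (A$_k$) holds. Every point of $\Gamma_2\cup\dots\cup\Gamma_{k+1}$ lies within $0.03\,r_k$ of $r_k\Z\mathbf e$. If (B$_k$) failed, then \eqref{eq:localization} for the two packets would place $y$ within $0.08\,r_k$ of $r_k\Z\mathbf e$, which is false.

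Assume (A$_k$) and (B$_k$), and let $Z=\{s\in\cS:|V_wf_{k-1}(s)|>\eps_{k+1}^2\}$. By \eqref{eq:localization}, we can fix for each $s\in Z$ a representation
\begin{equation}\label{eq:representation}
s=b-\gamma_1-\gamma_2,\qquad|b|\le0.14\,r_k,\quad\gamma_1\in\Gamma_k^0,\quad\gamma_2\in\Gamma_k^0\cup\Gamma_{k+1}.
\end{equation}
In particular $\#Z\le C_\delta r_k^{2d}M_{k+1}^2\le\eps_k^{-1/2}$. Choose $i=i(s)$ such that $\Gamma_{k,i}$ contains neither $\gamma_1$ nor $\gamma_2$, and put
\[
\chi_s=\frac1{M_k\eps_k}\sum_{\gamma\in\Gamma_{k,i}}T_sT_\gamma\varphi.
\]
We claim that the matrix $G=(V_w\chi_s(s'))_{s',s\in Z}$ satisfies $\|G-I\|_{\ell^1\to\ell^1}\le1/2$. Its entries are
\[
V_w\chi_s(s')=\frac1{M_k\eps_k}\sum_{\gamma\in\Gamma_{k,i}}\ \sum_{j\ge2}\eps_j\sum_{\gamma'\in\Gamma_j}\langle T_sT_\gamma\varphi,T_{s'}T_{\gamma'}\varphi\rangle.
\]
The terms with $\gamma'=\gamma$ add up to $\langle T_s\varphi,T_{s'}\varphi\rangle M_k^{-1}\sum_\gamma e^{2\pi i[s-s',\gamma]}$. This equals $1$ if $s'=s$. By \eqref{eq:decorrelation}, the sum of its moduli over $s'\ne s$ is at most $1/4$.

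Next let $\gamma'\ne\gamma$ and $j\le k$, and write $s'=b'-\gamma_1'-\gamma_2'$ as in \eqref{eq:representation}. Then
\[
s+\gamma-s'-\gamma'=(n_0+n_1L_k+n_2L_k^2+n_3L_k^3)\,r_k\mathbf e+\xi,\qquad|\xi|\le0.31\,r_k+6M_{k+1}\le r_k/2.
\]
Here the integers $n_0,n_1,n_2,n_3$ collect the contributions of $\Gamma_{k,0},\Gamma_{k,1},\Gamma_{k,2},\Gamma_{k+1}$, and $\gamma'$ is absorbed in $\xi$ if $j<k$. We have $|n_0|,|n_1|,|n_2|\le6M_k<L_k$. By the choice of $i$,
\[
n_i=m+m_1'+m_2'-m',
\]
where the four terms come from $\gamma,\gamma_1',\gamma_2',\gamma'$. The first lies in $(M_k,2M_k]$, the others lie in $\{0\}\cup(M_k,2M_k]$, and $m'\ne m$. If $m_1'=m_2'=0$, then $n_i=m-m'\ne0$. Otherwise $n_i>0$. In both cases the coefficient of $r_k\mathbf e$ is a nonzero integer, so $|s+\gamma-s'-\gamma'|\ge r_k/2$.

Together with the terms $j>k$, the terms with $\gamma'\neq\gamma$ therefore contribute at most
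\[
\eps_k^{-1}\big(Ce^{-\pi r_k^2/8}+\eps_{k+1}^{1/2}\big)\le\eps_k
\]
to each entry. Since $\eps_k\,\#Z\le1/4$, the claim follows.

By (B$_k$), $|V_wf_{k-2}|\le\eps_k^2$ on $Z$. Inverting $G$, we find numbers $c_s$ with $\sum|c_s|\le2\eps_k^{3/2}$ such that
\[
f_k=f_{k-2}+\sum_{s\in Z}c_s\chi_s\qquad\text{satisfies}\qquad V_wf_k=0\ \text{on }Z.
\]
This gives (B$_{k+1}$). The moduli of the new coefficients sum to at most $2\eps_k^{1/2}$, and $\sum_{k\ge k_0}2\eps_k^{1/2}<1/10$. So $f_k$ is a packet. By \eqref{eq:representation}, the new centers $s+\gamma$ lie within $0.14\,r_k+0.09\,r_{k+1}$ of $-\Gamma_{k+1}^0$. The old centers lie in $B(0,r_{k+1}/10)$. This gives (A$_{k+1}$).

\smallskip
\emph{The limit.} The sequences $(f_{k_0+2j})_j$ and $(f_{k_0+1+2j})_j$ converge in $L^2$ to functions $u$ and $v$. These lie within $1/10$ of the almost orthogonal unit vectors $f_{k_0-2}$ and $f_{k_0-1}$, so they are linearly independent. Letting $k\to\infty$ in (B$_k$) gives $V_wu\cdot V_wv=0$ on $\cS$. Hence $|V_w(u+v)|=|V_w(u-v)|$ on $\cS$, although $u+v$ and $u-v$ are linearly independent.
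\end{proof}

\section{Uniqueness above density four}\label{sec:above}

From now on $d=1$, and we identify $\R^2$ with $\C$. Let $\F$ be the Fock space of entire functions in $L^2(\C;e^{-\pi|z|^2})$. Its elements are $O(e^{\pi|z|^2/2})$. The Bargmann transform, composed with $F\mapsto\overline{F(\bar z)}$, is a conjugate-linear bijection $f\mapsto F$ from $L^2(\R)$ to $\F$ with $|V_\varphi f(z)|=|F(z)|e^{-\pi|z|^2/2}$; see \cite{Gro}. We also have
\begin{equation}\label{eq:polarization}
|U+iV|^2-|U-iV|^2=4\Im(U\overline V).
\end{equation}
So we have to understand when a quotient $U/V$ can be real on $\cS$.

Truncation at the origin uses too many parameters for Theorem~\ref{thm:four}(a). We look instead for discs on which $U/V$ is described by two complex parameters per unit area. They are located by means of the Wronskian of $U$ and $V$, which also underlies the multi-window results of \cite{GLRmulti,SZ}. Rescaled limits of $\log|F|$ are a classical tool \cite{Azarin}.

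\begin{proposition}[Local model]\label{prop:model}
Let $U,V\in\F$ be linearly independent. There are $\sigma_1,\sigma_2\ge0$ with $\sigma_1+\sigma_2\le2$, and a sequence of integers $R\to\infty$, for each of which there is a representation
\[
m(\zeta):=\frac UV(z_0+R\zeta)=c+e^{R^2q(\zeta)}\,\frac{U_1(\zeta)}{V_1(\zeta)}.
\]
Here $z_0\in\Z[i]$ with $|z_0|\le R^2$, $c\in\C$, and $q$ is a polynomial of degree at most $2$ whose coefficients lie in $R^{-1}\Z[i]$ and have modulus at most $R$. The functions $U_1,V_1$ are entire, and $V_1$ has the same zeros as $V(z_0+R\,\cdot)$. Moreover, with $\Omega_j(\zeta)=e^{\sigma_j\pi R^2|\zeta|^2/2}$, the following holds on the disc $|\zeta|\le1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Uniformly, $|U_1|\le e^{o(R^2)}\Omega_1$ and $|V_1|\le e^{o(R^2)}\Omega_2$.
\item Outside a set of measure $o(1)$, we have $|V_1|\ge e^{-o(R^2)}\Omega_2$ and $|\Im m|\ge e^{-o(R^2)}|e^{R^2q}|\,\Omega_1/\Omega_2$.
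\end{enumerate}
\end{proposition}

\begin{proof}
We use the following facts from \cite[Section 3.2]{Hor}. A sequence of subharmonic functions which is locally bounded above, and does not tend locally uniformly to $-\infty$, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. The convergence then holds in $W^{1,1}_{\rm loc}$ as well. If the limit is continuous, the functions exceed it by at most $o(1)$ on compact sets. We pass to subsequences without further mention.

\smallskip
\emph{First rescaling.} The Wronskian $W=U'V-UV'$ is not identically zero, and Cauchy's estimates give $|W(z)|\le C(1+|z|)e^{\pi|z|^2}$. By Jensen's formula, there is a sequence $t\to\infty$ along which $W$ has at most $(2+o(1))\pi t^2$ zeros in $B_t$. We may assume that
\[
t^{-2}\log|W(t\,\cdot)|\to u,\qquad t^{-2}\log|V(t\,\cdot)|\to v\qquad\text{in }L^1_{\rm loc},
\]
with $u,v$ subharmonic. Then $\Delta u(B_1)\le4\pi|B_1|$.

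Let $H=\Im(U\overline V)$. As a function of two real variables, it extends to an entire function as in Lemma~\ref{lem:local}. A direct computation gives $|W|^2=|\nabla H|^2-H\Delta H$, so $|W|\le2J$. We claim that
\begin{equation}\label{eq:HW}
t^{-2}\log^+\big(|W|/|H|\big)(t\,\cdot)\to0\qquad\text{in measure on }B_1.
\end{equation}
Cover $B_t$ by the unit squares of a grid, and fix $b,\eps>0$. The squares on which $\max|W|<2e^{-bt^2}$ form a proportion $O(1/b)$, because $t^{-2}\log|W(t\,\cdot)|$ is bounded in $L^1(B_2)$. In each other square, apply Lemma~\ref{lem:local} at a maximum point of $|W|$. It gives $|H|\ge\frac12e^{-\eps t^2}|W|$ outside a subset of measure $o(1)$. This proves \eqref{eq:HW}.

\smallskip
\emph{Second rescaling.} By \cite[Theorem 3.4]{ABC}, the gradient of a function whose Laplacian is a measure is differentiable in the $L^1$ sense almost everywhere. That is, for almost every $z_*$, the quotient $h^{-1}(\nabla u(z_*+h\zeta)-\nabla u(z_*))$ converges in $L^1_{\rm loc}$ to a linear function of $\zeta$ as $h\to0$. By Poincar\'e's inequality, there are constants $c_h$ and a real quadratic form $Q_u$ such that
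\[
h^{-2}\big(u(z_*+h\zeta)-c_h-h\nabla u(z_*)\cdot\zeta\big)\to Q_u(\zeta)\qquad\text{in }L^1_{\rm loc}.
\]
The same holds for $v$, with a form $Q_v$. Taking Laplacians shows that $\Delta Q_u$ is the density of the measure $\Delta u$ at $z_*$. So $\Delta Q_u\le4\pi$ for $z_*$ in a subset of $B_1$ of positive measure. Also, $Q_u-2Q_v=0$ at almost every point of $\{\nabla(u-2v)=0\}$, by Lebesgue's density theorem. We fix $z_*\in B_1$ such that $\Delta Q_u\le4\pi$, and such that either $\nabla(u-2v)(z_*)\neq0$ or $Q_u=2Q_v$.

Write $\Delta Q_v=2\pi\sigma_2$ and $\Delta Q_u=2\pi(\sigma_1+\sigma_2)$. Then $\sigma_2\ge0$ and $\sigma_1+\sigma_2\le2$. Let $z_0\in\Z[i]$ be nearest to $tz_*$. Let $R=ht$ be an integer, where $h\to0$ sufficiently slowly as $t\to\infty$, and put $z=z_0+R\zeta$. Harmonic polynomials are real parts of holomorphic ones. A diagonal argument therefore gives polynomials $q,\tilde q$ of degree at most $2$ such that
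\[
V_1(\zeta)=V(z)e^{-R^2\tilde q(\zeta)},\qquad W_1(\zeta)=W(z)e^{-R^2(q+2\tilde q)(\zeta)}
\]
satisfy
\begin{equation}\label{eq:limits}
R^{-2}\log|V_1|\to\tfrac\pi2\sigma_2|\zeta|^2,\qquad R^{-2}\log|W_1|\to\tfrac\pi2(\sigma_1+\sigma_2)|\zeta|^2\qquad\text{in }L^1_{\rm loc}.
\end{equation}
If $h\to0$ slowly enough, then $z_0$ and the coefficients of $q$ obey the stated bounds. Moreover, by \eqref{eq:HW}, $|H(z)|\ge e^{-o(R^2)}|W(z)|$ for $|\zeta|\le1$ outside a set of measure $o(1)$. Rounding the coefficients of $q$ to $R^{-1}\Z[i]$ does not affect \eqref{eq:limits}. Since
\[
|\Im m|=|H|/|V|^2\qquad\text{and}\qquad W/V^2=e^{R^2q}\,W_1/V_1^2,
\]
we obtain (ii) from \eqref{eq:limits}. The bound for $V_1$ in (i) also follows from \eqref{eq:limits}.

\smallskip
\emph{The constant $c$.} Let $\phi=\Re q+\frac\pi2(\sigma_1-\sigma_2)|\zeta|^2$. If $\nabla(u-2v)(z_*)=0$, then $\phi$ is constant. Otherwise $\nabla\phi=h^{-1}\nabla(u-2v)(z_*)+O(1)$ on bounded sets. In both cases we can rotate the real coordinate axes so that, for large $R$, the function $\phi$ is nondecreasing in both coordinates on the square $[-3,3]^2$.

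The convergence in \eqref{eq:limits} holds in $W^{1,1}_{\rm loc}$. By Fubini's theorem, along a subsequence it is uniform on almost every horizontal and almost every vertical segment across the square. Call these segments good. Since $m'=Re^{R^2q}W_1/V_1^2$, we have $|m'|\le e^{R^2(\phi+o(1))}$ on each good segment.

Fix a point $\zeta_0\in(-3,-2)^2$ where two good segments cross, and let $c=m(\zeta_0)$. Any point $\zeta\in[-2,2]^2$ of a good segment can be reached from $\zeta_0$ along two good segments, moving only up and to the right. Along this path $\phi\le\phi(\zeta)$. Hence $|m-c|\le e^{R^2(\phi+o(1))}$ uniformly on any finite grid of good segments in $[-2,2]^2$. On such a grid, the entire function
\[
U_1=(m-c)V_1e^{-R^2q}
\]
satisfies $|U_1|\le e^{o(R^2)}\Omega_1$. We apply the maximum principle in each rectangle of the grid and then let the mesh tend to zero. This gives (i).

Finally, suppose that $\sigma_1<0$. By (i) and the maximum principle, $|U_1|\le e^{-bR^2}$ on the unit disc for some $b>0$. The identity $RW_1=U_1'V_1-U_1V_1'+R^2q'U_1V_1$ and Cauchy's estimates then give $|W_1|\le e^{-bR^2/2}$ on a fixed neighborhood of $0$. This contradicts \eqref{eq:limits}.
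\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}(a)]
Fix $\eps\in(0,1)$ with $\rho(1-\eps)^3>4+4\eps$. Let $R$ be an integer and put $\tau=e^{-\eps^2R^2/2}$. Consider any $z_0$ and $q$ obeying the restrictions in Proposition~\ref{prop:model}, and any nonnegative $\sigma_1,\sigma_2\in R^{-1}\Z$ with sum at most $2$. There are only $R^{O(1)}$ such choices.

For each choice, let $p=(y,U_2,V_2)$, where $y\in\R$ and $U_2,V_2$ are complex polynomials of degrees at most $\lceil(\sigma_1+\eps)\pi R^2\rceil$ and $\lceil(\sigma_2+\eps)\pi R^2\rceil$. Let $E_p$ be the set of points $z_0+R\zeta$ at which
\[
|V_2|<\tau\Omega_2\qquad\text{or}\qquad\big|y+\Im(e^{R^2q}U_2/V_2)\big|<\tau|e^{R^2q}|\,\Omega_1/\Omega_2.
\]
After clearing denominators and squaring, these are polynomial inequalities of degree at most $6$ in $n\le(4+4\eps)\pi R^2+9$ real parameters. We apply Proposition~\ref{prop:counting} to the points $s_\lambda$ with $B(\lambda,r)\subset B:=B(z_0,(1-\eps)R)$. Their number is $M=(\rho(1-\eps)^2+o(1))\pi R^2$. By a union bound and the Borel--Cantelli lemma, almost surely \eqref{eq:counting} holds for all large $R$ and all the choices above. We fix such a realization $\cS$.

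Suppose that $F,G\in\F$ have equal moduli on $\cS$ and do not differ by a unimodular factor. Since $\rho>1$, Jensen's formula shows that no nonzero element of $\F$ vanishes on $\cS$. So $F$ and $G$ are linearly independent. By \eqref{eq:polarization}, there are linearly independent $U,V\in\F$ with $\Im(U\overline V)=0$ on $\cS$. Apply Proposition~\ref{prop:model}. Rounding $\sigma_1,\sigma_2$ down to $R^{-1}\Z$ does not affect (i) or (ii). Let $y=\Im c$, and let $U_2,V_2$ be the Taylor polynomials of $U_1,V_1$ of the above degrees.

Let $|\zeta|\le1-\eps$ and let $R$ be large. By (i), Cauchy's estimates and $1+2\log|\zeta|\le|\zeta|^2$,
\[
|U_1-U_2|\le e^{\sigma_1\pi R^2/2+o(R^2)}|\zeta|^{(\sigma_1+\eps)\pi R^2}\le e^{-\pi\eps^2R^2+o(R^2)}\Omega_1\le\tau^6\Omega_1.
\]
Likewise $|V_1-V_2|\le\tau^6\Omega_2$. Where $|V_2|\ge\tau\Omega_2$, it follows that $|V_1|\ge\tau\Omega_2/2$ and
\[
\Big|\frac{U_1}{V_1}-\frac{U_2}{V_2}\Big|\le\frac{|U_1-U_2|}{|V_2|}+\frac{|U_1|\,|V_1-V_2|}{|V_1V_2|}\le\tau^3\,\frac{\Omega_1}{\Omega_2}.
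\]
This has two consequences. First, $\cS\cap B\subseteq E_p$, since $U/V$ is real at the points of $\cS$ where $V\ne0$. Second, every point of $E_p\cap B$ satisfies
\[
|V_1|<2\tau\Omega_2\qquad\text{or}\qquad|\Im m|<2\tau|e^{R^2q}|\,\Omega_1/\Omega_2.
\]
By (ii), $|E_p\cap B|=o(R^2)$. The discs $B(\lambda,r)$ are disjoint, so all but $o(R^2)$ of the $M$ points are counted in \eqref{eq:counting}. Thus $(1-\eps)M\le n+o(R^2)$, contrary to the choice of $\eps$.
\end{proof}

\section{Non-uniqueness below density four}\label{sec:below}

Let $\rho<4$. We look for linearly independent $U,V\in\F$ with $\Im(U\overline V)=0$ on $\cS$. We divide the plane into large cells of two colors. On black cells we adjust $U$ and on white cells we adjust $V$, so that the equations in each cell are almost linear. The few points at which they are badly conditioned become common zeros of $U$ and $V$.

Write $\Lambda=\omega_1\Z+\omega_2\Z$ and $Q=\{t_1\omega_1+t_2\omega_2:|t_1|,|t_2|\le1/2\}$. Fix $\eps>0$ with
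\begin{equation}\label{eq:eps}
\rho/4+50\pi\eps<1,
\end{equation}
and let $L$ be a large integer. The \emph{cells} are the sets $\nu+LQ$, $\nu\in L\Lambda$. Choose $n$ disjoint pairs $\{\lambda,\lambda+\omega_1\}$ of lattice points whose closed $r$-discs lie in $(1-\eps)LQ$, with $(1-4\eps)L^2\le2n\le L^2$. Let $b_1,\dots,b_n$ be their midpoints. Since $r$ is less than half the minimal distance of $\Lambda$, the points $\nu+b_k$ keep a fixed positive distance from $\cS$.

Let $\cS_\nu\subset\cS$ consist of the $2n$ points which come from the translates of these pairs by $\nu$. Given phases $\theta_s$, $s\in\cS_\nu$, define real-linear functionals on $\C^n=\R^{2n}$ by
\[
\mathcal L_s(c)=\Im\Big(e^{i\theta_s}\sum_{k=1}^n\frac{c_k}{s-\nu-b_k}\Big).
\]
Let $\mathcal D$ be the modulus of the determinant of these $2n$ functionals. We call the cell \emph{good} if $\mathcal D>\exp(-nL^{1/4})$.

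\begin{lemma}[Solving in one cell]\label{lem:cell}
The following holds for all large $L$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For any position of the points, if the phases are independent and uniformly distributed, then the cell is good with probability at least $1-\eps/2$.
\item In a good cell there is $J_\nu\subseteq\cS_\nu$ with $\#J_\nu\ge(1-\eps)2n$, such that $c\mapsto(\mathcal L_s(c))_{s\in J_\nu}$ has a real-linear right inverse $\ell^\infty(J_\nu)\to\C^n$ of norm at most $2ne^{\sqrt L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\nu=0$.

(i) By column operations, $2^n\mathcal D$ is the modulus of the determinant with rows
\[
\Big(\frac{y_s}{s-b_1},\dots,\frac{y_s}{s-b_n},\frac1{\bar s-\bar b_1},\dots,\frac1{\bar s-\bar b_n}\Big),\qquad y_s=e^{2i\theta_s}.
\]
This determinant is affine in each $y_s$. Let $I=\{s_1,\dots,s_n\}$, where $s_k$ is one point of the $k$-th pair. The coefficient of $\prod_{s\in I}y_s$ is $\pm C(I)\overline{C(\cS_0\setminus I)}$, where $C(I)=\det(1/(s_j-b_k))_{j,k}$. Cauchy's determinant formula gives
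\[
|C(I)|=\prod_k\frac1{|s_k-b_k|}\prod_{j<k}\Big|\frac{(s_j-s_k)(b_j-b_k)}{(s_j-b_k)(b_j-s_k)}\Big|.
\]
The last quotient is bounded away from zero, and it equals
\[
1+\frac{(s_j-b_j)(s_k-b_k)}{(s_j-b_k)(b_j-s_k)}=1+O(|b_j-b_k|^{-2}).
\]
Hence $\log|C(I)|\ge-Cn\log n$, and the same holds for $\cS_0\setminus I$. For $y$ uniform on the unit circle, $\mathbb E\log|A+By|=\log\max(|A|,|B|)$. Using this in one variable after another, we get $\mathbb E\log\mathcal D\ge-C'n\log n$. By Hadamard's inequality, $\log\mathcal D\le C'n\log n$ always. So, by Markov's inequality, the cell fails to be good with probability $O(L^{-1/4}\log L)$.

(ii) For $J\subseteq\cS_0$, let $\operatorname{vol}(J)$ be the $\#J$-dimensional volume spanned by the $\mathcal L_s$, $s\in J$. Choose $J$ to maximize $\operatorname{vol}(J)e^{\sqrt L\,\#J}$. Comparison with $\cS_0$ gives
\[
e^{\sqrt L(2n-\#J)}\le\operatorname{vol}(J)/\mathcal D\le e^{2nL^{1/4}},
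\]
so $\#J\ge(1-L^{-1/4})2n$. Comparison with $J\setminus\{s\}$ shows that each $\mathcal L_s$, $s\in J$, has distance at least $e^{-\sqrt L}$ from the span of the other functionals in $J$. Thus there is a biorthogonal system of vectors of norm at most $e^{\sqrt L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}(b)]
\emph{The ansatz.} There is a rational function $\psi$ with $|\psi|\le1/2$ on $(1-\eps)Q$ and $|\psi(z)|\ge2(1+|z|)$ off the interior of $Q$. Indeed, by Runge's theorem on the sphere, we can let $\psi(z)/z$ approximate $0$ on the first set and a large constant on the second. Put $\chi(z)=1/(1+\psi(z/L)^L)$. Then
\begin{equation}\label{eq:cutoff}
\begin{aligned}
|\chi(z)-1|&\le2^{1-L}&&\text{on }(1-\eps)LQ,\\
|\chi(z)|&\le2^{1-L}(1+|z|/L)^{-3}&&\text{off the interior of }LQ.
\end{aligned}
\end{equation}
The function $\chi$ has $O(L)$ poles, all between these two sets. We list them, with multiplicity, as $b_{n+1},\dots,b_N$.

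The lattice $\Gamma=2L\omega_1\Z+L\omega_2\Z$ has density $\rho_\Gamma=\rho/(2L^2)$. Call a cell black if $\nu\in\Gamma$, and white if $\nu\in\Gamma+L\omega_1$. Let $\sigma$ be the modified Weierstrass function of $\Gamma$; see \cite{GrLy}. It is entire, its zero set is $\Gamma$, and
\[
\sigma(z+\gamma)=\pm\sigma(z)e^{\pi\rho_\Gamma\bar\gamma(z+\gamma/2)}\quad(\gamma\in\Gamma),\qquad|\sigma(z)|\le Ce^{\pi\rho_\Gamma|z|^2/2}.
\]
Put $U_0(z)=\prod_{k=1}^N\sigma(z-b_k)$ and $V_0(z)=U_0(z-L\omega_1)$. Translation by an element of $\Gamma$ multiplies $U_0/V_0$ by a constant. For $A>0$ and vectors $c_\nu\in\C^n$ with $|c_\nu|\le e^{2\sqrt L}$, define
\begin{gather*}
g_\nu(z)=\chi(z-\nu)\sum_{k=1}^n\frac{c_{\nu,k}}{z-\nu-b_k},\\
U=e^{Az}U_0\Big(1+\sum_{\nu\text{ black}}g_\nu\Big),\qquad V=V_0\Big(1+\sum_{\nu\text{ white}}g_\nu\Big).
\end{gather*}
The series converge by \eqref{eq:cutoff}, and their poles are cancelled by the zeros of $U_0$ and $V_0$. So $U$ and $V$ are entire. For large $L$ we have $\sum_\nu|g_\nu|\le1/2$ on the boundaries of the cells. By the maximum principle in each cell,
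\begin{equation}\label{eq:type}
|U(z)|+|V(z)|\le C\exp\big(\tfrac\pi2N\rho_\Gamma|z|^2+C|z|\big),\qquad N\rho_\Gamma\le\rho/4+O(1/L).
\end{equation}
On these boundaries $|U/V|$ is comparable to $|e^{Az}U_0/V_0|$. For large $A$, this is unbounded along a progression $z+j\gamma$, $j\in\N$, with $\gamma\in\Gamma$ and $\Re\gamma>0$. Hence $U$ and $V$ are linearly independent.

\smallskip
\emph{The phases.} For $s\in\cS_\nu$ let $\theta_s=\pm\arg(e^{As}U_0(s)/V_0(s))$, with the plus sign in black cells and the minus sign in white cells. Modulo $2\pi$,
\[
\theta_s=\pm A\Im(s-\nu)+\vartheta_\pm(s-\nu)+t_\nu,
\]
where $t_\nu$ is a constant and the continuous functions $\vartheta_\pm$ do not depend on $\nu$ or $A$. Let $A\to\infty$ with $L$ fixed. By the Riemann--Lebesgue lemma, the law of $(s-\nu,\theta_s)_{s\in\cS_\nu}$ converges weakly, uniformly in $t_\nu$. In the limit, the phases are uniformly distributed and independent of each other and of the points. Being good is an open condition. By Lemma~\ref{lem:cell}(i), we can therefore fix a large $A$ such that every cell is good with probability at least $1-\eps$. These events are independent for different cells.

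\smallskip
\emph{The fixed point.} Put $c_\nu=0$ in the cells which are not good. For $s\in J_\nu$ in a good cell, the equation $\Im(U(s)\overline{V(s)})=0$ is equivalent to
\[
\Im\Big(e^{i\theta_s}\big(1+\Sigma_1(s)\big)\big(1+\overline{\Sigma_2(s)}\big)\Big)=0.
\]
Here $\Sigma_1$ is the sum of the $g_{\nu'}$ of the same color as $\nu$, and $\Sigma_2$ is the sum of the others. By \eqref{eq:cutoff}, this equation has the form
\[
\mathcal L_s(c_\nu)=-\sin\theta_s+\mathcal E_s(\mathbf c),\qquad|\mathcal E_s(\mathbf c)|\le2^{-L}e^{O(\sqrt L)}\le1,
\]
where $\mathbf c=(c_\nu)_\nu$. The bound does not depend on $A$, and $\mathcal E_s$ is continuous in the product topology. Apply the right inverses from Lemma~\ref{lem:cell}(ii) to the right-hand sides. Since $4ne^{\sqrt L}\le e^{2\sqrt L}$, this defines a continuous map of the compact convex set $\prod_{\nu\text{ good}}\{|c_\nu|\le e^{2\sqrt L}\}$ into itself. By the Schauder--Tychonoff theorem it has a fixed point. For this $\mathbf c$, we have $\Im(U\overline V)=0$ on every $J_\nu$.

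\smallskip
\emph{The remaining points.} Let $\cS'$ be the set of points of $\cS$ which lie in no $J_\nu$. By the strong law of large numbers, almost surely their asymptotic proportion in $\cS\cap B_t$ is at most $4\eps+\eps+\eps$. So $\#(\cS'\cap B_t)\le25\eps\pi t^2$ for large $t$. Also $0\notin\cS'$ almost surely. The entire function $P(z)=\prod_{s\in\cS'}(1-z^4/s^4)$ vanishes on $\cS'$, and for large $|z|$,
\[
\log|P(z)|\le25\eps\pi\int_0^\infty\log\big(1+|z|^4/u^2\big)\,du+O(\log|z|)=25\pi^2\eps|z|^2+O(\log|z|).
\]
By \eqref{eq:eps} and \eqref{eq:type}, the functions $P(U+iV)$ and $P(U-iV)$ belong to $\F$ if $L$ was chosen large enough. They are linearly independent, and by \eqref{eq:polarization} their moduli agree on all of $\cS$.
\end{proof}

\section*{Usage of Large Language Models}

This paper was written by a language model. Unlike the main theorem of \cite{DGLT}, its results have not been checked in a proof assistant.

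\end{document}
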